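\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nasymp}{\not\asymp}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\case}[2]{\medskip\noindent{\sc Case #1:} {\it #2}\/}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1:} {\it #2}\/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Counting Argument for Short Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner and van den Dries proved that a differentially algebraic $H$-field extension of a short $H$-field is short, provided its constant field is. We derive this directly from the axioms of $H$-fields, by counting valuations of logarithmic derivatives in a finitely generated differential subextension. The argument applies unchanged to pre-$H$-fields, hence to all Hardy fields.
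\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Call a (totally) ordered set \emph{short} if it contains no copy of $\omega_1$ or of its reverse; equivalently, all its subsets have countable cofinality and coinitiality. Aschenbrenner and van den Dries asked in \cite[Section~5]{AD} whether this property passes from a Hardy field to its differentially algebraic Hardy field extensions. They showed in~\cite{ADshort} that it does, by means of a theorem on $H$-fields. The purpose of this note is to give an elementary proof of that theorem.

Let $E$ be an ordered field with a derivation $f\mapsto f'$ and constant field $C$. The convex hull $\cO$ of $C$ in $E$ is a valuation ring; let $\mathfrak o$ be its maximal ideal. One calls~$E$ an \emph{$H$-field} if
\begin{enumerate}
\item[(H1)] $f'>0$ whenever $f\in E$ and $f>C$, and
\item[(H2)] $\cO=C+\mathfrak o$.
\end{enumerate}

\begin{theoremA}[\cite{ADshort}]
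Let $H$ be a short $H$-field. Then every differentially algebraic $H$-field extension of $H$ with short constant field is short.
\end{theoremA}

\noindent
We prove the more general version for pre-$H$-fields, \cite[Theorem~3.4]{ADshort}, which also has the following special case:

\begin{corB}[\cite{ADshort}]
A Hardy field that is differentially algebraic over a short Hardy subfield is itself short.
\end{corB}

\noindent
The proof in \cite{ADshort}, the only earlier one known to us, first reduces to $\omega$-free $H$-fields. It then builds a short Newton-Liouville closure by transfinite iteration and invokes the uniqueness of such closures. This rests on a substantial part of \cite{ADH}, including results from Chapters~11, 14, and~16. The proof below uses none of that theory and takes place entirely inside the given extension $E$ of $H$.

The idea is as follows. For a differential subfield $K$ of $E$, let $\Psi_K$ be the set of valuations of the logarithmic derivatives $f'/f$, where $f\in K^\times$ has nonzero valuation. If $K\supseteq H$, then the size of $\Psi_K\setminus\Psi_H$ is bounded by the transcendence degree of $K$ over $H$. Suppose $E$ is not short. We then find an $r\ge1$ such that for every $N>r$ there are $N$ elements of $E$, each contributing at most $r-1$ to the transcendence degree, which together generate a differential field $K$ over $H$ with $\abs{\Psi_K\setminus\Psi_H}\ge r(N-r)$. For $N>r^2$ this violates the bound.

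\medskip\noindent
Several ingredients have earlier sources, although we prove what we need of them. The bound just mentioned is due to Rosenlicht \cite{Rrank} for Hardy fields, and the map~$\psi$ of Section~\ref{sec:log} and its basic properties also go back to him \cite{Rval}. The sequences extracted in Lemma~\ref{lem:extract} are pseudo-convergent in the sense of Ostrowski or pseudo-divergent in the sense of Chabert \cite{Chabert}; see \cite[Section~2.3]{PS}. That lemma refines one direction of \cite[Lemma~1.3]{ADshort}. Logarithmic differentiation is already used in \cite[Section~2]{ADshort} to carry ordered sets from the value group back into the field. Alternating subtraction with $\psi$ is a familiar device from the study of simple extensions of asymptotic couples~\cite{ADcl,ADHrev}. What appears to be new is to perform this alternation along an uncountable sequence, and the count that results.

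\subsection*{Organization of the paper}
In Section~\ref{sec:long} we pass from uncountable monotone sequences in an ordered field to such sequences in its value group. Section~\ref{sec:log} puts this step in a form that can be iterated, and contains Rosenlicht's bound. The count is carried out in Section~\ref{sec:proof}.

\section{Long Sequences in Ordered Fields}\label{sec:long}

\noindent
{\it In this section $E$ is an ordered field with a valuation $v\colon E^\times\to\Gamma=v(E^\times)$ whose valuation ring $\cO$ is convex.}\/ We set $v0:=\infty$ and write $f\preceq g$, $f\prec g$, $f\asymp g$ for $vf\ge vg$, $vf>vg$, $vf=vg$, respectively. Convexity means that $\abs{f}\le\abs{g}$ implies $f\preceq g$. Hence $v(f+g)=\min(vf,vg)$ when $f$, $g$ have the same sign, and nonzero integers have valuation $0$. The residue field is ordered so that the residue map is increasing. (``Increasing'', ``decreasing'' and ``monotone'' are meant in the weak sense.)

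Throughout, $I$ and $J$ are uncountable subsets of $\omega_1$. A \emph{long sequence} in an ordered set $S$ is a strictly monotone family $(s_i)_{i\in I}$ in $S$. Thus $S$ is short iff there is no long sequence in $S$. A long sequence remains long when we \emph{shrink} $I$, that is, replace it by an uncountable subset. Note:
\begin{itemize}
\item[$(*)$] \emph{a monotone family $(s_i)_{i\in I}$ either restricts to a long sequence or is eventually constant.}
\end{itemize}
Indeed, if it takes uncountably many values, keep one index for each value. If not, then some value is taken on an uncountable, hence cofinal, subset of $I$.

\begin{lemma}\label{lem:extract}
Suppose $E$ has short residue field, and let $(y_i)_{i\in I}$ be a long sequence in $E$. Then there are $J\subseteq I$ and a long sequence $(\gamma_i)_{i\in J}$ in $\Gamma$ such that
$$v(y_i-y_j)\ =\ \min(\gamma_i,\gamma_j)\qquad\text{for all distinct $i,j\in J$.}$$
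\end{lemma}

\begin{proof}
Let $i$, $j$, $k$ range over $I$, and put $d(i,j):=v(y_j-y_i)$ for $i<j$. If $i<j<k$, then $y_j-y_i$ and $y_k-y_j$ have the same sign, so
\begin{equation}\label{eq:d}
d(i,k)\ =\ \min\big(d(i,j),\,d(j,k)\big).
\end{equation}
In particular, for each $i$ the family $\big(d(i,k)\big)_{k>i}$ is decreasing.

\case{1}{For some $i$ this family is not eventually constant.}
By $(*)$ it restricts to a long sequence $(\gamma_k)_{k\in J}$. For $j<k$ in $J$ we have $\gamma_k<\gamma_j$, and \eqref{eq:d} reads $\gamma_k=\min\big(\gamma_j,d(j,k)\big)$. Hence $d(j,k)=\gamma_k$, as required.

\case{2}{For each $i$ this family is eventually constant, with eventual value $\gamma_i$.}
Taking~$k$ large in \eqref{eq:d} gives
$$\gamma_i\ =\ \min\big(d(i,j),\,\gamma_j\big)\qquad(i<j).$$
So $(\gamma_i)$ is increasing, and $d(i,j)=\gamma_i$ whenever $\gamma_i<\gamma_j$. By $(*)$ it remains to show that $(\gamma_i)$ is not eventually constant. Suppose $i_0\in I$ and $b\in E^\times$ are such that $\gamma_i=vb$ for all $i\ge i_0$. Then the elements $z_i:=(y_i-y_{i_0})/b$ with $i\ge i_0$ lie in $\cO$, and their residues form a monotone family. For each $i\ge i_0$ we have $z_k-z_i\asymp1$ for all large $k$, so this family of residues is not eventually constant. By $(*)$ this contradicts the shortness of the residue field.
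\end{proof}

\section{Valuations of Logarithmic Derivatives}\label{sec:log}

\noindent
For $f\ne0$ in a differential field put $f^\dagger:=f'/f$, so $(fg)^\dagger=f^\dagger+g^\dagger$ for $f,g\ne0$.

\subsection*{Pre-$H$-fields}
A \emph{pre-$H$-field} is an ordered valued field $E$ as in Section~\ref{sec:long}, with a derivation such that for all $f,g\in E^\times$:
\begin{enumerate}
\item[(P1)] if $f\prec g$, then $f^\dagger<g^\dagger$;
\item[(P2)] if $f\preceq 1$ and $g\nasymp1$, then $f'\prec g^\dagger$.
\end{enumerate}
This restates the definition in \cite[Section~10.5]{ADH}.

We recall why an $H$-field $E$, with the valuation given by $\cO$, is a pre-$H$-field. If $0\ne f\prec g$, then $h:=\abs{g/f}>C$, so $g^\dagger-f^\dagger=h^\dagger>0$ by (H1). This is (P1). Let $f$, $g$ be as in~(P2). By (H2) we have $f'=\varepsilon'$ for some $\varepsilon\prec1$. For each positive $c\in C$ the valuation of $c+\varepsilon$ is $0$, so it lies strictly between $vg$ and $v(1/g)$. Hence $\abs{(c+\varepsilon)^\dagger}<\abs{g^\dagger}$ by (P1), which gives $\abs{f'/g^\dagger}<c+\varepsilon<2c$. As $c$ was arbitrary, $f'\prec g^\dagger$.

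\medskip\noindent
{\it In the rest of this section $E$ is a pre-$H$-field with value group $\Gamma$.}\/ Let $g\in E^\times$, $g\nasymp1$. By (P2) we have $g^\dagger\ne0$, and $u^\dagger\prec g^\dagger$ for all $u\asymp1$ in $E$, so $(ug)^\dagger\asymp g^\dagger$ for such $u$. We may therefore define
$$\psi\colon\Gamma\setminus\{0\}\to\Gamma,\qquad \psi(vg)\ :=\ v(g^\dagger).$$
For a differential subfield $K$ of $E$ we put
$$\Gamma_K\ :=\ v(K^\times),\qquad \Psi_K\ :=\ \psi\big(\Gamma_K\setminus\{0\}\big)\ \subseteq\ \Gamma_K.$$
For $\alpha\ne0$ in $\Gamma$ we have $\psi(-\alpha)=\psi(\alpha)$, so (P2) with $vf=\abs{\alpha}$ yields
\begin{equation}\label{eq:psi}
\beta\ <\ \psi(\alpha)+\abs{\alpha}\qquad\text{for all $\beta\in\Psi_E$.}
\end{equation}

\subsection*{Two lemmas on $\psi$}
We begin with Rosenlicht's bound.

\begin{lemma}\label{lem:rank}
Let $H\subseteq K$ be differential subfields of $E$ with $\trdeg(K|H)<\infty$. Then $\abs{\Psi_K\setminus\Psi_H}\le\trdeg(K|H)$.
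\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m\in K^\times$ have nonzero valuation, with $v(g_1^\dagger),\dots,v(g_m^\dagger)$ distinct and outside $\Psi_H$. Consider $g=g_1^{k_1}\cdots g_m^{k_m}$ with $k_1,\dots,k_m\in\Z$ not all zero. The nonzero terms in $g^\dagger=k_1g_1^\dagger+\cdots+k_mg_m^\dagger$ have distinct valuations, so $g^\dagger\asymp g_l^\dagger$ for some $l$. Then $vg\ne0$ by (P2), and $\psi(vg)\notin\Psi_H$, so $vg\notin\Gamma_H$. Consequently, the nonzero terms of any polynomial in $g_1,\dots,g_m$ over $H$ have distinct valuations. Thus $g_1,\dots,g_m$ are algebraically independent over $H$.
\end{proof}

\noindent
The second lemma turns one long sequence in $\Gamma$ into another.

\begin{lemma}\label{lem:next}
Suppose $E$ has short residue field, and let $(\alpha_i)_{i\in I}$ be a long sequence in $\Gamma$. Then there are $J\subseteq I$ and a long sequence $(\beta_i)_{i\in J}$ in $\Gamma$ such that for all distinct $i,j\in J$,
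$$\psi(\alpha_i-\alpha_j)\ =\ \min(\beta_i,\beta_j),\qquad \abs{\beta_i-\beta_j}\ <\ \abs{\alpha_i-\alpha_j}.$$
\end{lemma}

\begin{proof}
Take $g_i\in E^\times$ with $vg_i=\alpha_i$. By (P1), $(g_i^\dagger)_{i\in I}$ is a long sequence in $E$, and $v(g_i^\dagger-g_j^\dagger)=\psi(\alpha_i-\alpha_j)$ for $i\ne j$. So Lemma~\ref{lem:extract} provides a long sequence $(\beta_i)_{i\in J}$ satisfying the equality. The equality shows that every term $\beta_i$ other than a largest one lies in $\Psi_E$. Discarding the largest term, if there is one, we arrange $\beta_i\in\Psi_E$ for all $i\in J$. If now $\beta_i<\beta_j$, then \eqref{eq:psi} gives
\[\beta_j\ <\ \psi(\alpha_i-\alpha_j)+\abs{\alpha_i-\alpha_j}\ =\ \beta_i+\abs{\alpha_i-\alpha_j}.\qedhere\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

\noindent
Recall that a differential field $E$ of characteristic zero is differentially algebraic over a differential subfield $H$ iff for each $f\in E$ the field $H\langle f\rangle:=H(f,f',f'',\dots)$ has finite transcendence degree over $H$.

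\begin{theorem}\label{thm:main}
Let $E$ be a pre-$H$-field with short residue field. If $E$ is differentially algebraic over a short differential subfield $H$, then $E$ is short.
\end{theorem}

\begin{proof}
Choosing a positive element of $H$ of each valuation gives a strictly decreasing map $\Gamma_H\to H$. So $\Gamma_H$ is short, and with it $\Psi_H$. Suppose $E$ is not short.

\step{1}{An array of values.}
Lemma~\ref{lem:extract} yields a long sequence $(\gamma_{0,i})_{i\in I}$ in the value group $\Gamma$ of $E$. Take $f_i\in E^\times$ with $vf_i=\gamma_{0,i}$. Since $I$ is uncountable, we can shrink it so that for a single integer $r\ge1$,
$$\trdeg\big(H\langle f_i\rangle\,\big|\,H\big)\ \le\ r-1\qquad\text{for all $i\in I$.}$$
Now apply Lemma~\ref{lem:next} $r$ times in succession, shrinking $I$ each time. This gives long sequences $(\gamma_{n,i})_{i\in I}$ in $\Gamma$ for $n=0,\dots,r$ such that for $0\le n<r$ and distinct $i,j\in I$,
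\begin{align}
\psi(\gamma_{n,i}-\gamma_{n,j})\ &=\ \min(\gamma_{n+1,i},\gamma_{n+1,j}),\label{eq:min}\\
\abs{\gamma_{n+1,i}-\gamma_{n+1,j}}\ &<\ \abs{\gamma_{n,i}-\gamma_{n,j}}.\label{eq:contract}
\end{align}

\step{2}{Disjoint columns.}
Put $S_i:=\{\gamma_{1,i},\dots,\gamma_{r,i}\}$. If $1\le m<n\le r$, then $\abs{\gamma_{n,i}-\gamma_{n,j}}<\abs{\gamma_{m,i}-\gamma_{m,j}}$ for all $i\ne j$ by \eqref{eq:contract}, so $\gamma_{m,i}=\gamma_{n,i}$ holds for at most one~$i$. Also, a long sequence has only countably many terms in the short set~$\Psi_H$. After removing countably many indices from $I$ we thus have
$$\abs{S_i}=r,\qquad S_i\cap\Psi_H=\emptyset\qquad\text{for all $i\in I$.}$$
The maps $i\mapsto\gamma_{n,i}$ are injective, so each $S_i$ meets $S_j$ for only finitely many $j$. Hence we can choose, one index at a time, a set $F_0\subseteq I$ of size $N:=r^2+1$ such that the~$S_i$ with $i\in F_0$ are pairwise disjoint.

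\step{3}{The count.}
Let $K$ be the differential subfield of $E$ generated over $H$ by the~$f_i$ with $i\in F_0$. Then $\trdeg(K|H)\le(r-1)N$, and $\gamma_{0,i}\in\Gamma_K$ for $i\in F_0$. We define sets $F_0\supseteq F_1\supseteq\cdots\supseteq F_r$ with $\abs{F_n}=N-n$ and $\gamma_{n,i}\in\Gamma_K$ for all $i\in F_n$. Given~$F_n$ with $n<r$, take the $j\in F_n$ for which $\gamma_{n+1,j}$ is largest, and put $F_{n+1}:=F_n\setminus\{j\}$. Then \eqref{eq:min} gives
$$\gamma_{n+1,i}\ =\ \psi(\gamma_{n,i}-\gamma_{n,j})\ \in\ \Psi_K\ \subseteq\ \Gamma_K\qquad\text{for all $i\in F_{n+1}$.}$$
In particular, $S_i\subseteq\Psi_K\setminus\Psi_H$ for each of the $N-r$ indices $i\in F_r$. By Lemma~\ref{lem:rank},
$$r(N-r)\ \le\ \abs{\Psi_K\setminus\Psi_H}\ \le\ \trdeg(K|H)\ \le\ (r-1)N.$$
Thus $N\le r^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary B]
An $H$-field is a pre-$H$-field, and by (H2) its ordered residue field is isomorphic to its ordered constant field. A Hardy field, with the ring of its bounded germs as valuation ring, is a pre-$H$-field whose ordered residue field embeds into the short field $\R$; see \cite[Sections~9.1, 10.5]{ADH}. So Theorem~\ref{thm:main} applies in both cases.
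\end{proof}

\begin{remark}
We used only that $\omega_1$ is a regular uncountable cardinal. For any such cardinal $\kappa$, Theorem~\ref{thm:main} therefore remains true when ``short'' is read as ``containing no copy of $\kappa$ or of its reverse''. In the proofs, replace $\omega_1$ by $\kappa$, ``countable'' by ``of size less than $\kappa$'', and ``uncountable'' by ``of size $\kappa$''.
\end{remark}

\end{document}
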